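\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\renewcommand{\IEEEQED}{\IEEEQEDopen}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\set}[1]{\{#1\}}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hdeg}{hdeg}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newtheorem*{algR}{Algorithm R}

\begin{document}

\title{Zero-Error List Recovery of Reed-Solomon Codes \\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A bound on the output list size in zero-error list recovery is proved for all Reed-Solomon codes. If the length is $n$, the rate is $R<1$, and the input lists have size $\ell$, then at most $\exp(O(n^{1-c}))$ codewords fit the lists, where $c>0$ depends only on $R$ and $\ell$. The field, the evaluation points and the lists are arbitrary. First we derive an inequality for monomials in the Hasse derivatives of the codewords. Then we turn it into a recursion that saves a constant factor at every scale. The best possible $c$ is found to be $(1+o(1))\log(1/R)/\log\ell$ as $\ell$ grows, so the subfield examples of Guruswami and Rudra are asymptotically the worst ones.
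\end{abstract}

\section{Introduction}

In list recovery, a decoder receives a short list of candidate symbols at each position and must find the codewords consistent with the lists. The basic case is that of zero error. For Reed-Solomon codes it asks for the polynomials $f$ of degree at most $Rn$ with $f(\ga)\in L_\ga$ at $n$ given points $\ga$, where each list $L_\ga$ has at most $\ell$ elements. For $R<1/\ell$, the interpolation algorithm of Guruswami and Sudan \cite{guruswami1999} finds all solutions in polynomial time. For a long time nothing comparable was known at higher rates. Recently Brakensiek, Chen, Putterman, Zhang and Zheng \cite{brakensiek2026} reached list decoding capacity over prime fields by interpolating with the unknown derivatives of the message. Jeronimo \cite{jeronimo2026} obtained polynomial bounds for list recovery over prime fields at every fixed $R<1$ and $\ell$.

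Small characteristic, which includes the binary fields used in most applications, behaves differently. Guruswami and Rudra \cite{guruswami2006} showed that if every list is a subfield with $\ell$ elements, then there can be $\exp(n^{\Omega(1)})$ solutions already at rate $1/(\ell-1)$. Even ordinary list decoding can have superpolynomial output \cite{bensasson2010}, and this happens at constant rate \cite{alrabiah2026,zhu2026}. Upper bounds have been lacking. The method of \cite{brakensiek2026} produces a differential equation of bounded order, but in characteristic $p$ such an equation may have exponentially many solutions, as $f'=0$ does. At rates well above $1/\ell$ in characteristic two, we know of no general bound in the literature better than exponential in $n$. Thus it was open whether the worst case is exponential, and whether cleverly chosen lists can be much worse than subfields.

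In this work we answer both questions. Let $N(n,R,\ell)$ be the largest number of solutions over all fields, all evaluation points and all lists, and put
\[
	\theta(R,\ell)=\limsup_{n\to\infty}\frac{\log\log N(n,R,\ell)}{\log n}.
\]
We prove that $\theta(R,\ell)<1$ for every $R<1$ and every $\ell$, and that for fixed $R$,
\[
	\theta(R,\ell)=1-\frac{\log(1/R)}{\log\ell}+O\Bigl(\frac{\log\log\ell}{(\log\ell)^2}\Bigr)\qquad(\ell\to\infty).
\]
The main term is attained by subfields. The result concerns the zero-error problem, and our proof does not cover a constant fraction of errors.

Two ingredients of the proof come from earlier work. We express the value $f(\ga)$ through the derivatives of $f$ at a generic point, which is the central device of \cite{brakensiek2026}; see also the exposition \cite{harsha2026}. We also compare the degree of a determinant with its number of zeros, as in the Wronskian arguments of \cite{stohr1986,guruswami2016} and the determinant method of \cite{bombieri1989}. The new elements are a family of monomial orders for which the vanishing of the determinant is forced by triangular row operations, and a recursion connecting these orders. No differential equation is solved, and so the characteristic never enters.

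Section II fixes the notation and recalls Hasse derivatives and standard monomials, for which we refer to \cite{cox1997}. The determinant inequality is proved in Section III and the bound on the list size in Section IV. In Section V we compare the bound with large lists, determine the exponent, and draw a consequence for small roots of congruences. Section VI gives a recovery algorithm in fixed characteristic. All logarithms are natural unless a base is shown.

\section{Preliminaries}

\subsection{List recovery}

Let $\F$ be any field, and let $S\subset\F$ be a set of $n$ points. We fix a real number $0<R<1$ and an integer $\ell\ge 2$. For each $\ga\in S$, let $L_\ga\subset\F$ be a set of at most $\ell$ elements. The output list is
\[
	\calL=\set{f\in\F[x]\mid\text{$\deg f\le Rn$ and $f(\ga)\in L_\ga$ for all $\ga\in S$}}.
\]
Since $Rn<n$, a member of $\calL$ is determined by its values on $S$. Hence $\calL$ is finite. We assume that it is not empty.

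\begin{ex}\label{exfirst}
Let $\F=S=\F_{16}$ and $R=2/3$, and let $L_\ga=\set{0,1}$ for all $\ga$. Then $\calL$ contains the $2^7$ polynomials
\[
	a+(bx+b^2x^2+b^4x^4+b^8x^8)+(cx^5+c^2x^{10})
\]
with $a\in\F_2$, $b\in\F_{16}$ and $c\in\F_4$. We return to this example below.
\end{ex}

\subsection{Hasse derivatives}

The Hasse derivatives of $f\in\F[x]$ are defined by $f(x+u)=\sum_{j\ge 0}f^{(j)}(x)u^j$. They are polynomials of degree at most $\deg f$. Let $K=\F(x)$, and let $Y_0,Y_1,\dots$ be variables. For $H\in K[Y_0,Y_1,\dots]$, we write $H(f)\in K$ for the result of substituting $f^{(j)}$ for each $Y_j$.

Given $\ga\in S$, put $t=\ga-x$ and
\[
	T_j=Y_0+tY_1+\dots+t^jY_j.
\]
Taking $u=t$ in the definition of the derivatives, we obtain
\begin{equation}\label{eqtaylor}
	T_j(f)\equiv f(\ga)\pmod{t^{j+1}},
\end{equation}
with equality when $j\ge\deg f$.

\subsection{Standard monomials}

For $d\ge 0$, let $\Omega_d$ be the set of monomials $m=Y_0^{m_0}Y_1^{m_1}\cdots Y_d^{m_d}$. The degree and the weight of $m$ are
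\[
	\deg m=\sum_j m_j,\qquad \wt m=\sum_j jm_j.
\]
We fix a parameter $0<\gb\le 1$. For a real number $\mu\ge 1$, the cost of $m$ is
\[
	c_\mu(m)=\sum_j(\mu+j^{1+\gb})\,m_j.
\]
We order $\Omega_d$ by cost and break ties lexicographically. This is a monomial order, and only finitely many monomials lie below a given one.

Each $H\in K[Y_0,\dots,Y_d]$ gives a vector $(H(f))_{f\in\calL}$ in $K^{\calL}$, and this map is a ring homomorphism. A set of monomials is called independent if their vectors are linearly independent over $K$. A monomial is called standard if its vector is not in the span of the vectors of smaller monomials. Let $B_d(\mu)$ denote the set of standard monomials in $\Omega_d$. It is independent, hence finite, and it contains $1$. The vector of any monomial $m$ is a combination of the vectors of standard monomials not exceeding $m$. A multiple of a nonstandard monomial is nonstandard, so $B_d(\mu)$ is closed under taking divisors.

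For $s>0$, define
\[
	Z_d(s,\mu)=\sum_{m\in B_d(\mu)}e^{-sc_\mu(m)}.
\]
Sums of this kind are controlled by their initial segments, through the identity
\begin{equation}\label{eqlayer}
	e^{-sc}=\int_c^\infty se^{-s\nu}\,d\nu.
\end{equation}

\begin{lem}\label{lemgreedy}
If $I\subset\Omega_d$ is independent, then $\sum_{m\in I}e^{-sc_\mu(m)}\le Z_d(s,\mu)$.
\end{lem}

\begin{IEEEproof}
The standard monomials of cost at most $\nu$ give a basis for the span of the vectors of all monomials of cost at most $\nu$. So they are at least as numerous as the members of $I$ of cost at most $\nu$. Multiply by $se^{-s\nu}$, integrate over $\nu$, and use \eqref{eqlayer}.
\end{IEEEproof}

\section{A determinant inequality}

By \eqref{eqtaylor}, the polynomial $t^{-j}(T_j-f(\ga))$ vanishes at $x=\ga$ when it is evaluated at $f$. It cannot be used as it stands, since $f(\ga)$ varies with $f$. However, $f(\ga)$ belongs to a short list. This allows us to compute it to the required precision from the first half of the derivatives.

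\begin{lem}\label{lemlocal}
For every $\ga\in S$ and $j\ge 1$, there is a polynomial $E_j\in K[Y_0,\dots,Y_j]$ with the following properties.
\begin{itemize}
\item[(i)] $E_j(f)\in(x-\ga)\F[x]$ for all $f\in\calL$.
\item[(ii)] $E_j-Y_j$ is a linear combination over $K$ of $Y_0,\dots,Y_{j-1}$ and of monomials in $\Omega_{\lfloor j/2\rfloor}$ of degree less than $2\ell$ and weight at most $j$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
By Hermite interpolation, there is $\Phi\in\F[X]$ of degree less than $2\ell$ such that
\[
	\Phi(X)\equiv y\pmod{(X-y)^2}\qquad\text{for all $y\in L_\ga$}.
\]
Let $h=\lfloor j/2\rfloor$ and $f\in\calL$. By \eqref{eqtaylor}, we have $T_h(f)\equiv f(\ga)$ modulo $t^{h+1}$. As $f(\ga)\in L_\ga$ and $2h+2\ge j+1$, it follows that
\[
	\Phi(T_h(f))\equiv f(\ga)\pmod{t^{j+1}}.
\]
Now expand
\[
	\Phi(T_h)=\sum_{m\in\Omega_h,\ \deg m<2\ell}a_mt^{\wt m}m,\qquad a_m\in\F,
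\]
and let $\Phi_j$ be the sum of the terms with $\wt m\le j$. Each omitted term is divisible by $t^{j+1}$ when evaluated at $f$. Hence $\Phi_j(f)\equiv f(\ga)\equiv T_j(f)$ modulo $t^{j+1}$. The polynomial
\[
	E_j=t^{-j}(T_j-\Phi_j)
\]
has both properties.
\end{IEEEproof}

\begin{ex}[continued]
For the list $\set{0,1}$ in characteristic two, we may take $\Phi=X^2$. Then
\[
	E_1=Y_1+\frac{Y_0+Y_0^2}{t},\qquad E_2=Y_2+Y_1^2+\frac{Y_0+Y_0^2+tY_1}{t^2}.
\]
For $f=x+x^2+x^4+x^8$, we have $f^{(1)}=f^{(2)}=1$ and $f+f^2=t^{16}+t$. So $E_1(f)=t^{15}$ and $E_2(f)=t^{14}$.
\end{ex}

Fix $\mu\ge 1$. We say that the variable $Y_j$ is high if
\[
	j^{1+\gb}\ge 4\ell\mu/\gb,
\]
and low otherwise. The variable $Y_0$ is low, and every low variable satisfies
\begin{equation}\label{eqlow}
	c_\mu(Y_j)\le 5\ell\mu/\gb.
\end{equation}
Let $\hdeg m$ denote the degree of $m$ in the high variables. The reason for making the cost slightly superlinear in $j$ is the following.

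\begin{lem}\label{lemcost}
If $Y_j$ is high, then every monomial of $E_j-Y_j$ has cost less than $c_\mu(Y_j)$.
\end{lem}

\begin{IEEEproof}
This is clear for $Y_0,\dots,Y_{j-1}$. Any other monomial $m$ allowed by Lemma \ref{lemlocal} satisfies
\[
	c_\mu(m)\le\mu\deg m+(j/2)^\gb\wt m\le 2\ell\mu+2^{-\gb}j^{1+\gb}.
\]
By concavity, $1-2^{-\gb}\ge\gb/2$ for $0<\gb\le 1$. Since $Y_j$ is high, we get $2\ell\mu\le(1-2^{-\gb})j^{1+\gb}$. Therefore $c_\mu(m)\le j^{1+\gb}<c_\mu(Y_j)$.
\end{IEEEproof}

We can now show that the high variables carry at most a fraction $R$ of the total degree of the standard monomials.

\begin{prop}\label{propdet}
Let $d\ge 0$, $\mu\ge 1$ and $\nu\ge 0$, and let $B$ be the set of monomials in $B_d(\mu)$ of cost at most $\nu$. Then
\[
	\sum_{m\in B}\hdeg m\le R\sum_{m\in B}\deg m.
\]
\end{prop}

\begin{IEEEproof}
As $B$ is independent, there is a subset $\calL'\subset\calL$ with $|\calL'|=|B|$ such that
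\[
	\Delta=\det\bigl[m(f)\bigr]_{m\in B,\ f\in\calL'}\neq 0.
\]
The entries in row $m$ are polynomials of degree at most $Rn\deg m$. Hence $\Delta\in\F[x]$ and
\[
	\deg\Delta\le Rn\sum_{m\in B}\deg m.
\]

Fix $\ga\in S$. For $m\in B$, let $\tilde m$ be obtained from $m$ by replacing each high variable $Y_j$ with $E_j$. By Lemma \ref{lemcost}, the difference $\tilde m-m$ is a combination of monomials in $\Omega_d$ of cost less than $c_\mu(m)$. So its vector is a combination over $K$ of the vectors of members of $B$ smaller than $m$. Replacing every row $m$ with $\tilde m$ is therefore a unitriangular row operation, and
\[
	\Delta=\det\bigl[\tilde m(f)\bigr]_{m\in B,\ f\in\calL'}.
\]
By Lemma \ref{lemlocal}, the entries in row $m$ of this matrix are polynomials divisible by $(x-\ga)^{\hdeg m}$. Thus $\Delta$ vanishes at $\ga$ to order at least $\sum_{m\in B}\hdeg m$. This holds at all $n$ points of $S$, and comparison with $\deg\Delta$ completes the proof.
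\end{IEEEproof}

\section{The size of the output list}

\subsection{The mean degree}

Given $d$, $s$ and $\mu$, we choose $m\in B_d(\mu)$ at random with probability $e^{-sc_\mu(m)}/Z_d(s,\mu)$, and write $\E$ for the expectation. Let
\[
	D_d(s,\mu)=\E[\deg m].
\]
Multiplying the inequality of Proposition \ref{propdet} by $se^{-s\nu}$ and integrating over $\nu$, we find by \eqref{eqlayer} that
\begin{equation}\label{eqmean}
	\E[\hdeg m]\le R\,D_d(s,\mu).
\end{equation}
The quantity that we follow as $\mu$ grows is
\[
	\sigma(\mu)=\sup_{d\ge 0,\ s>0}s^{1+\gb}D_d(s,\mu).
\]

\begin{lem}\label{lemsigma}
For all $\mu\ge 1$, $d\ge 0$ and $s>0$, we have
\begin{itemize}
\item[(i)] $\sigma(\mu)\le 3/\gb$,
\item[(ii)] $\log Z_d(s,\mu)\le c_\mu(Y_d)\,\sigma(\mu)\,s^{-\gb}/\gb$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
(i) Let $c_j=c_\mu(Y_j)$, and condition on all exponents of $m$ other than $m_j$. Since $B_d(\mu)$ is closed under taking divisors, $m_j$ has the geometric distribution with ratio $e^{-sc_j}$, restricted to an initial segment of the nonnegative integers. Its mean is at most the unrestricted mean $1/(e^{sc_j}-1)$. For $u>0$, we have $e^u-1\ge\max\set{u,u^2}\ge u^{1+\gb}$. Therefore
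\[
	s^{1+\gb}D_d(s,\mu)\le\sum_{j=0}^dc_j^{-1-\gb}\le 1+\sum_{j\ge 1}j^{-1-\gb}\le 2+\frac1\gb\le\frac3\gb.
\]

(ii) The set $B_d(\mu)$ does not depend on $s$. So
\[
	-\frac{\partial}{\partial s}\log Z_d(s,\mu)=\E[c_\mu(m)]\le c_\mu(Y_d)D_d(s,\mu)\le c_\mu(Y_d)\,\sigma(\mu)\,s^{-1-\gb}.
\]
As $s\to\infty$, only the monomial $1$ contributes and $Z_d(s,\mu)\to 1$. Integrate from $s$ to $\infty$.
\end{IEEEproof}

\subsection{The recursion}

We fix a second parameter $0<\eta<1-R$, and put
\begin{equation}\label{eqA}
	A=\frac{6\ell}{\gb^2\eta}.
\end{equation}
Multiplying $\mu$ by $A$ makes the low variables so costly that their contribution to the mean degree nearly disappears. What remains is the share of the high variables, which is bounded by \eqref{eqmean}. The standard monomials change with $\mu$, so we make the comparison through $Z_d$.

\begin{prop}\label{proprec}
For all $\mu\ge 1$, we have $\sigma(A\mu)\le(R+\eta)\,\sigma(\mu)$.
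\end{prop}

\begin{IEEEproof}
Fix $d$ and $s$. Let $\delta=(A-1)\mu$, so that
\[
	c_{A\mu}(m)=c_\mu(m)+\delta\deg m\qquad\text{and}\qquad\delta\ge\frac{5\ell\mu}{\gb^2\eta}.
\]
We estimate the ratio of $Z=Z_d(s,\mu)$ to $Z'=Z_d(s,A\mu)$ from both sides.

The set $B_d(A\mu)$ is independent. By Lemma \ref{lemgreedy} and Jensen's inequality,
\begin{equation}\label{eqlower}
	Z\ge\sum_{m\in B_d(A\mu)}e^{-sc_{A\mu}(m)}e^{s\delta\deg m}\ge Z'\exp\bigl(s\delta D_d(s,A\mu)\bigr).
\end{equation}

In the rest of the proof, high and low refer to $\mu$. Let $Y_k$ be the last low variable. Let $I$ consist of the monomials in $B_d(\mu)$ that involve only low variables, and $J$ of those that involve only high variables. Both sets are independent, with $I\subset\Omega_k$ and $J\subset\Omega_d$. Since $B_d(\mu)$ is closed under taking divisors, each of its members is uniquely a product of a member of $I$ and a member of $J$. We apply Lemma \ref{lemgreedy} twice, and then Jensen's inequality and \eqref{eqmean}, to get
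\begin{equation}\label{equpper}
\begin{split}
	Z_k(s,\mu)\,Z'&\ge\sum_{m\in I}e^{-sc_\mu(m)}\sum_{m\in J}e^{-sc_\mu(m)-s\delta\deg m}\\
	&\ge\sum_{m\in B_d(\mu)}e^{-sc_\mu(m)}e^{-s\delta\hdeg m}\\
	&\ge Z\exp\bigl(-s\delta R\,D_d(s,\mu)\bigr).
\end{split}
\end{equation}

Together, \eqref{eqlower} and \eqref{equpper} give
\[
	s\delta D_d(s,A\mu)\le s\delta R\,D_d(s,\mu)+\log Z_k(s,\mu).
\]
By Lemma \ref{lemsigma} and \eqref{eqlow},
\[
	\log Z_k(s,\mu)\le\frac{5\ell\mu}{\gb^2}\,\sigma(\mu)\,s^{-\gb}\le\eta\delta\,\sigma(\mu)\,s^{-\gb}.
\]
Hence $s^{1+\gb}D_d(s,A\mu)\le(R+\eta)\sigma(\mu)$. Take the supremum over $d$ and $s$.
\end{IEEEproof}

\subsection{The bound}

\begin{thm}\label{thmmain}
Let $0<R<1$ and $\ell\ge 2$. For any $0<\gb\le 1$ and $0<\eta<1-R$, put
\[
	\kappa=\frac{\log(1/(R+\eta))}{\log(6\ell/(\gb^2\eta))}.
\]
Then for every field, every set of $n$ evaluation points, and all input lists of size at most $\ell$,
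\[
	\log|\calL|\le\frac{13\,\ell^\gb}{\gb^2(R+\eta)}\,n^{1-\kappa+4\gb}.
\]
\end{thm}

\begin{IEEEproof}
Let $\rho=R+\eta$ and $d=n-1$. With $A$ as in \eqref{eqA}, put $i=\lfloor\log n/\log A\rfloor$ and $\mu=A^i$. Then $1\le\mu\le n$, so every variable $Y_0,\dots,Y_d$ has cost at most $2n^{1+\gb}$. By Lemma \ref{lemsigma} and Proposition \ref{proprec},
\[
	\sigma(\mu)\le\frac3\gb\,\rho^i\le\frac{3}{\gb\rho}\,n^{-\kappa}.
\]

For each $\ga\in S$, the linear form $T_d$ belonging to $\ga$ satisfies $T_d(f)=f(\ga)$ for all $f\in\calL$. Given $g\in\calL$, consider the polynomial
\[
	\prod_{\ga\in S}\ \prod_{y\in L_\ga\setminus\set{g(\ga)}}(T_d-y),
\]
where $T_d$ varies with $\ga$. It has degree at most $n\ell$ in $Y_0,\dots,Y_d$. It is nonzero at $g$ and vanishes at every other member of $\calL$. Hence the vectors of the monomials of cost at most
\[
	\nu=2\ell n^{2+\gb}
\]
span $K^\calL$. It follows that $B_d(\mu)$ has exactly $|\calL|$ elements, all of cost at most $\nu$. Thus $Z_d(1/\nu,\mu)\ge|\calL|/e$. As $\nu^\gb\le 2\ell^\gb n^{3\gb}$, Lemma \ref{lemsigma} gives
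\[
	\log|\calL|\le 1+2n^{1+\gb}\cdot\frac{3n^{-\kappa}}{\gb\rho}\cdot\frac{\nu^\gb}{\gb}
	\le 1+\frac{12\,\ell^\gb}{\gb^2\rho}\,n^{1-\kappa+4\gb}.
\]
Finally, $1/\rho<1/\eta<A$ shows that $\kappa<1$, so the term $1$ is absorbed by raising the constant to $13$.
\end{IEEEproof}

As $\gb\to 0$, the saving $\kappa$ decreases only logarithmically while the loss $4\gb$ decreases linearly. So there is a power saving at every rate.

\begin{cor}\label{corsaving}
Let $0<R<1$, $\ell\ge 2$ and $\eps=1-R$. Then
\[
	N(n,R,\ell)\le\exp(Cn^{1-c}),\qquad c=\frac{\eps}{80\log(\ell/\eps)},
\]
where $C$ depends only on $R$ and $\ell$.
\end{cor}

\begin{IEEEproof}
Let $\lambda=\log(\ell/\eps)\ge\log 2$, and take $\eta=\eps/2$ and $\gb=\eps/(1000\lambda)$. Then $\log(1/(R+\eta))\ge\eps/2$ and
\[
	\log\frac{6\ell}{\gb^2\eta}=\log(12\cdot 10^6)+\log\frac{\ell}{\eps^3}+2\log\lambda\le 24\lambda+3\lambda+2\lambda.
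\]
Hence $\kappa-4\gb\ge\eps/(58\lambda)-\eps/(250\lambda)\ge\eps/(80\lambda)$.
\end{IEEEproof}

\section{The worst-case exponent}

\subsection{Subfields as lists}

The following is the standard description of the words of an extended BCH code by polynomials. Guruswami and Rudra \cite{guruswami2006} applied it to list recovery, using the exponents with digits $0$ and $1$. We include the proof for completeness.

Let $Q$ be a prime power and $n=Q^r$. We write each integer $0\le e<n-1$ with $r$ digits in base $Q$. Multiplication by $Q$ modulo $n-1$ shifts the digits cyclically.

\begin{prop}\label{propbch}
Let $\calE\subset\set{0,1,\dots,n-2}$ be closed under cyclic shifts, with all elements at most $Rn$. Let $\F=S=\F_n$, and let $L_\ga=\F_Q$ for all $\ga$. Then $|\calL|\ge Q^{|\calE|}$. At least $Q^{|\calE|/r}$ members of $\calL$ have all their coefficients in $\F_Q$.
\end{prop}

\begin{IEEEproof}
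Let $\set{e_0,\dots,e_{v-1}}$ be an orbit in $\calE$, with $e_i\equiv Q^ie_0$ modulo $n-1$. Then $v$ divides $r$. For $a\in\F_{Q^v}$, the polynomial $f=\sum_{i=0}^{v-1}a^{Q^i}x^{e_i}$ satisfies $f(\ga)^Q=f(\ga)$ for all $\ga\in\F_n$. Choosing one such polynomial for each orbit and adding them, we obtain $Q^{|\calE|}$ distinct members of $\calL$. For the last statement, restrict each $a$ to $\F_Q$ and note that there are at least $|\calE|/r$ orbits.
\end{IEEEproof}

\begin{ex}[continued]
Let $Q=2$, and let $\calE$ consist of the integers whose $r$ binary digits contain no two cyclically adjacent ones. All of them are less than $2n/3$. For $r=4$, the orbits are $\set{0}$, $\set{1,2,4,8}$ and $\set{5,10}$, which give the polynomials of Example \ref{exfirst}. In general $|\calE|$ is the $r$th Lucas number. With Corollary \ref{corsaving}, we get
\[
	0.69<\log_2\frac{1+\sqrt5}{2}\le\theta(2/3,2)<1.
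\]
So even for lists of size two, the largest output has size $\exp(n^{\gamma})$ with $\gamma$ bounded away from $1$, and for infinitely many $n$ also bounded away from $0$.
\end{ex}

\begin{thm}\label{thmsharp}
For fixed $0<R<1$ and $\ell\to\infty$,
\[
	\theta(R,\ell)=1-\frac{\log(1/R)}{\log\ell}+O\Bigl(\frac{\log\log\ell}{(\log\ell)^2}\Bigr).
\]
For any fixed prime $p$, the same formula holds if only full-length codes in characteristic $p$ are allowed, with all input lists equal to one subfield.
\end{thm}

\begin{IEEEproof}
For the upper bound, apply Theorem \ref{thmmain} with $\gb=(\log\ell)^{-2}$ and $\eta=(\log\ell)^{-1}$, which are admissible for large $\ell$. Then
\[
	\theta(R,\ell)\le 1-\kappa+4\gb,\qquad\kappa=\frac{\log(1/R)-O(1/\log\ell)}{\log\ell+5\log\log\ell+\log 6}.
\]

For the lower bound, let $Q$ be the power of $p$ with $\ell/p<Q\le\ell$, and let $b=\lfloor R(Q-1)\rfloor\le Q-2$. Let $\calE$ consist of the integers whose $r$ digits are all at most $b$. Its largest element is $b(n-1)/(Q-1)\le Rn$, and $|\calE|=(b+1)^r$. Letting $r\to\infty$ in Proposition \ref{propbch}, we obtain
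\[
	\theta(R,\ell)\ge\frac{\log(b+1)}{\log Q}\ge\frac{\log(R(Q-1))}{\log Q}=1-\frac{\log(1/R)}{\log\ell}-O\Bigl(\frac{1}{(\log\ell)^2}\Bigr).
\]
\end{IEEEproof}

\subsection{Small roots of congruences}

Let $P\in\F[x]$ have degree $n$, and let $G\in\F[x][X]$ be monic of degree $\ell$ in $X$. The polynomial version of Coppersmith's method \cite{coppersmith1997,cohn2015} finds the roots of $G$ modulo $P$ of degree less than $n/\ell$. Our theorem counts the roots all the way up to degree $(1-\eps)n$.

\begin{cor}\label{corroots}
If $P$ is separable, then the number of $f\in\F[x]$ with $\deg f\le Rn$ and $G(f)\equiv 0$ modulo $P$ is at most $N(n,R,\ell)$. In particular, it is at most $\exp(Cn^{1-c})$, with $C$ and $c$ as in Corollary \ref{corsaving}.
\end{cor}

\begin{IEEEproof}
Work over an algebraic closure of $\F$. Let $S$ be the set of roots of $P$, and let $L_\ga$ be the set of roots of the polynomial obtained from $G$ by setting $x=\ga$.
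\end{IEEEproof}

The exponent of Theorem \ref{thmsharp} is asymptotically sharp for this problem too, even if the ground field does not grow with $n$. Indeed, take $\F=\F_Q$, $P=x^n-x$ and $G=X^Q-X$, and use the last statement of Proposition \ref{propbch}.

\section{A recovery algorithm}

Let $\F$ be a finite field of characteristic $p$. Since Corollary \ref{corsaving} holds for arbitrary lists, we may enlarge the lists until the problem becomes linear over $\F_p$.

\begin{algR}
The input consists of $R$, the set $S$, and nonempty lists $L_\ga$ of size at most $\ell$. The output is $\calL$.
\begin{itemize}
\item[R1.] For each $\ga\in S$, compute the affine span $U_\ga$ of $L_\ga$ over $\F_p$.
\item[R2.] By linear algebra over $\F_p$, compute the affine space
\[
	\calH=\set{f\in\F[x]\mid\text{$\deg f\le Rn$ and $f(\ga)\in U_\ga$ for all $\ga\in S$}}.
\]
\item[R3.] Run through $\calH$, and output those $f$ with $f(\ga)\in L_\ga$ for all $\ga\in S$.
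\end{itemize}
\end{algR}

\begin{prop}
For fixed $p$, $\ell$ and $R<1$, Algorithm R is deterministic and computes $\calL$ in time $\exp(O(n^{1-c}))\,(\log|\F|)^{O(1)}$, where $c>0$ depends only on $p$, $\ell$ and $R$.
\end{prop}

\begin{IEEEproof}
Clearly $\calL\subset\calH$, so the output is correct. Steps R1 and R2, as well as each test in step R3, take time polynomial in $n$ and $\log|\F|$. As $|U_\ga|\le p^{\ell-1}$, we have $|\calH|\le N(n,R,p^{\ell-1})$. Now apply Corollary \ref{corsaving}.
\end{IEEEproof}

By Proposition \ref{propbch}, the size of the output alone rules out a running time of $\exp(n^{o(1)})$ in general.

\section{Conclusion}

We proved that zero-error list recovery of a Reed-Solomon code of any fixed rate below one returns at most $\exp(O(n^{1-c}))$ codewords, over every field. For large input lists, the best $c$ is asymptotic to $\log(1/R)/\log\ell$, and subfields attain it. The exact value of $\theta(R,\ell)$ for a given small $\ell$ remains to be found.

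The bound extends, with a smaller $c$, to $n^{1-\Omega(1)}$ errors by trying all sets of error positions. A constant fraction of errors needs a further idea, because Lemma \ref{lemlocal} uses the fact that every member of $\calL$ takes a listed value at $\ga$. For list decoding in characteristic two, the largest known lists have size $n^{\Omega(\log n)}$ \cite{alrabiah2026,zhu2026}, and we do not know whether a bound of the form $\exp(n^{1-c})$ holds.

Algorithm R requires a fixed characteristic, and its exponent is weaker than that of Theorem \ref{thmsharp}. It would be useful to have an algorithm that attains the sharp exponent over every finite field.

\end{document}
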